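\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rmka}{\smallskip\noindent{\sc Remark: }}
\newcommand{\hh}{{\mathbf H^2}}
\newcommand{\bh}{\partial_\infty\hh}
\newcommand{\G}{\mathsf G}
\newcommand{\PP}{\mathsf P}
\newcommand{\KK}{\mathsf K}
\newcommand{\FF}{\mathcal F}
\newcommand{\oo}{\mathsf o}
\newcommand{\T}{\mathsf T}
\newcommand{\Ell}{\mathsf L}
\newcommand{\mk}{\mathfrak}
\newcommand{\dd}{\mathrm d}
\newcommand{\bOm}{\mathbf\Omega}
\newcommand{\br}[2]{[\![#1,#2]\!]}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ad}{Ad}
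\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}

\title{Flag observables, Poisson bracket and convexity in semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bridgeman and Labourie computed the Poisson brackets of length functions and of traces of products of projectors, for Anosov representations of a surface group in $\mathsf{SL}(V)$. We extend their formula to every semisimple group, to every smooth invariant function of finitely many limit flags, and to representations which are Anosov only along a closed set of geodesics and so need not be discrete. The ghost bracket is replaced by a Poisson bracket on configurations of flags, and iterated brackets of every order are given by absolutely convergent integrals. As applications, we prove that length functions are convex along the Hamiltonian flows of signed measured laminations, for Hitchin representations in all split groups and for maximal representations in all groups of tube type, and we show that embedded ideal polygons define Poisson maps.
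\end{abstract}

\maketitle

\section*{Introduction}

Let $S=\hh/\Gamma$ be a closed oriented hyperbolic surface and $\G$ a semisimple group. The character variety of $\Gamma$ in $\G$ is symplectic \cite{G84}, and Goldman \cite{G86} expressed the Poisson bracket of the functions attached to two closed curves as a sum over their intersection points. An Anosov representation $\rho$ has in addition a limit map $\xi_\rho$ with values in a flag manifold, and this produces many non algebraic functions. For $\G=\mathsf{SL}(V)$, Bridgeman and Labourie \cite{BL} studied two families of them: lengths of geodesic currents, and averages of the traces $\tr(\mathrm p(g_n)\cdots\mathrm p(g_1))$, where $\mathrm p(g)$ is a projector given by the flags at the ends of the geodesic $g$. Their main theorem computes the brackets of these functions by means of the \emph{ghost bracket}.

The ghost bracket is built on the product of endomorphisms, and less is known for other groups. Camacho-Cadena, Farre and Wienhard \cite{CFW} proved a product formula, in any reductive group, for invariant functions of finitely many holonomies; it applies to flags at fixed points of elements of $\Gamma$. Jung \cite{J} computed brackets of lengths of measured laminations on Hitchin components. Our purpose is to give a single formula for all groups, all points at infinity and all invariant functions.

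We also weaken the dynamical hypothesis. Let $\Lambda$ be a closed set of oriented geodesics of $\hh$, invariant under $\Gamma$ and under reversal, and let $\partial\Lambda$ be its set of endpoints. We only ask that $\rho$ be \emph{Anosov along $\Lambda$}, in the spirit of Wang \cite{Wa}, so that $\xi_\rho$ is defined on $\partial\Lambda$. When $\Lambda$ contains all geodesics, this is the usual notion \cite{L06,GW}. When $\Lambda$ comes from finitely many closed geodesics, it just says that their holonomies are proximal on the flag manifold.

A \emph{correlation observable} is a smooth $\G$-invariant function $f$ of flags indexed by a finite set $X\subset\partial\Lambda$. It defines the function $\T_f(\rho)=f((\xi_\rho(x))_{x\in X})$. Using the invariant form $\ip{\cdot,\cdot}$ on the Lie algebra $\mk g$, we view the derivative of $f$ in the flag at $x$ as an element $m_x(f)$ of $\mk g$. We cut the circle $\bh$ anywhere and put
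\begin{equation}\label{eq:bracket}
\br{f}{f'}=\frac12\sum_{x,y}\sgn(x-y)\,\ip{m_x(f),m_y(f')}\ .
\end{equation}
The same formula applies to the \emph{length observable} of a geodesic. A \emph{current} is a $\Gamma$-invariant measure $\mu$ on a family $(f_z)_{z\in Z}$ of observables. It defines a function $\T_\mu$, which is either a length function $\Ell_\mu$ or the average of the $\T_{f_z}$ over $Z/\Gamma$. Roughly, $\mu$ is \emph{$n$-tame} if the first $n$ derivatives of the $f_z$ are integrable; see Definition \ref{def:tame}. Geodesic currents are $n$-tame for all $n$.

\begin{theo}[{\sc Poisson stability}]\label{theo:A}
Let $\rho:\Gamma\to\G$ be Anosov along $\Lambda$, with discrete centralizer. Let $n\geq2$, let $\mu_1,\dots,\mu_n$ be currents which are $n$-tame at $\rho$, and let $w$ be an iterated bracket in which each of $n$ variables occurs once. Then, near $\rho$,
\[
w(\T_{\mu_1},\dots,\T_{\mu_n})=\int_{(Z_1\times\dots\times Z_n)/\Gamma}\T_{w(f_{z_1},\dots,f_{z_n})}\ \dd\mu_1(z_1)\cdots\dd\mu_n(z_n)\ ,
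\]
where $w$ is computed with the Poisson bracket on the left and with \eqref{eq:bracket} on the right. The integrand and its differential are dominated near $\rho$ by an integrable function.
\end{theo}

Thus, for currents which are tame of all orders, these integrals span a space which is stable under the Poisson bracket. In the simplest case the formula is an absolutely convergent Poincar\'e series:
\begin{equation}\label{eq:series}
\{\T_f,\T_{f'}\}(\rho)=\sum_{\gamma\in\Gamma}\Big(\frac12\sum_{x,y}\sgn(x-\gamma y)\,\ip{m_x(f),\Ad\rho(\gamma)\,m_y(f')}\Big)\ .
\end{equation}

For traces of products of projectors, \eqref{eq:bracket} is the ghost bracket (paragraph \ref{sec:ghost}), and we recover the formula of \cite{BL}. The integrability condition used there bounds values rather than derivatives. Under that condition the formula for one bracket remains true in our generality, as an iterated integral; see the end of section \ref{sec:ham}. The addendum shows that absolute convergence can then fail, so that some hypothesis such as tameness is needed in Theorem \ref{theo:A}.

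Our first application concerns Kerckhoff's convexity theorem \cite{K}. Here geodesic currents carry \emph{weights}, which specify the length being measured.

\begin{theo}[{\sc Convexity}]\label{theo:B}
Let $\rho$ be either a Hitchin representation in a split adjoint simple group, or a maximal representation with discrete centralizer in a connected adjoint simple Hermitian group of tube type. Let $\mu$ be a geodesic current carried by a geodesic lamination, with arbitrary weights, and let $\nu$ be any geodesic current with dominant weights. Then
\[
\{\Ell_\mu,\{\Ell_\mu,\Ell_\nu\}\}(\rho)\geq0\ .
\]
In the maximal case, when all weights are positive, the inequality is strict exactly when $i(\mu,\nu)\neq0$.
\end{theo}

Bridgeman and Labourie proved this inequality for the first fundamental weight of $\mathsf{SL}(V)$, for positive $\mu$, and for all representations with a positive cross ratio. For $\mathsf{PSL}_n(\mathbb R)$, Gupta \cite{Gu} recently proved that the fundamental lengths of closed curves are convex in Bonahon--Dreyer coordinates. Our proof in the Hitchin case ends, as his does, with the log-convexity of positive sums of exponentials.

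The second application extends the commuting subalgebras of \cite{BL}. For Hitchin representations and for functions of holonomies, related commutation results are in \cite{SZ} and \cite{CFW}.

\begin{theo}[{\sc Embedded polygons}]\label{theo:C}
Let $\Pi_1,\dots,\Pi_m$ be ideal polygons with vertices in $\partial\Lambda$, such that the polygons $\gamma\Pi_i$ have pairwise disjoint interiors. Let $f$ and $f'$ be correlation observables on the vertices of $\Pi_i$ and $\Pi_j$. Then $\{\T_f,\T_{f'}\}$ equals $\T_{\br f{f'}}$ if $i=j$, and vanishes otherwise. Moreover $\T_f$ commutes with $\Ell_\mu$ whenever the geodesics of $\mu$ avoid the interior of $\Pi_i$.
\end{theo}

\medskip\noindent{\bf Stars and diagrams.} The first part takes place in the hyperbolic plane and involves no representation. The bracket \eqref{eq:bracket} is not new: it is the structure of Fock--Rosly \cite{FR} for a disk with flags at marked points, see Li-Bland--\v Severa \cite{LS}. We draw an observable as a \emph{star} of geodesic rays and expand iterated brackets as sums over trees of crossings. This adapts the chord diagrams of Andersen--Mattes--Reshetikhin \cite{AMR}.

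\medskip\noindent{\bf Averaging.} The second part proves Theorem \ref{theo:A}. From \cite{BL} we take the idea of writing the variation of a limit flag as an exponentially convergent integral along a ray. The additional point is that the Anosov property contracts derivatives of every order, which makes each tree of crossings summable over $\Gamma$. The third part contains the applications.

\section{Preliminary}

In this section we fix notation and prove the contraction estimate on which all our convergence statements rest.

\subsection{Flags and weights}
Let $\G$ be an open subgroup of the group of real points of a connected semisimple algebraic group. Complex groups are included, as real groups. Let $\ip{\cdot,\cdot}$ be a nondegenerate invariant symmetric form on $\mk g$, and $(e_a)$, $(e^a)$ dual bases. Let $\PP$ be a parabolic subgroup which has an opposite of the form $w_0\PP w_0^{-1}$; for Anosov representations this is no restriction \cite{GW}. Put $\FF=\G/\PP$, $\oo^+=\PP$ and $\oo^-=w_0\PP$. The \emph{transverse} pairs are the translates of $(\oo^-,\oo^+)$. A flag $\eta$ has a stabilizer $\mk p_\eta$ in $\mk g$, with nilradical $\mk n_\eta=\mk p_\eta^\perp$.

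A \emph{weight} is a continuous homomorphism $\varphi:\PP\to\mathbb R$. There is a unique $H_\varphi$ in $\mk p_{\oo^+}\cap\mk p_{\oo^-}$ with $\ip{H_\varphi,\cdot}=\dd\varphi$ on $\mk p_{\oo^+}$, and it is fixed by the stabilizer of $(\oo^-,\oo^+)$. We may therefore set $H_\varphi(c\oo^-,c\oo^+)=\Ad(c)H_\varphi$ for $c\in\G$.

\subsection{The symplectic form}
The representations with discrete centralizer form a manifold $\Hom^*(\Gamma,\G)$, whose tangent vectors at $\rho$ are the cocycles $u(\gamma)=\dot\rho(\gamma)\rho(\gamma)^{-1}$ \cite{G84}. All our representations lie in this manifold. A \emph{primitive} of $u$ is a locally bounded Borel map $U:\hh\to\mk g$ with
\[
U(\gamma q)=\Ad\rho(\gamma)\,U(q)+u(\gamma)\ .
\]
Fix a nonnegative $\chi\in C_c^\infty(\hh)$ with $\sum_\gamma\chi\circ\gamma=1$. Then $\sum_\gamma\chi(\gamma^{-1}q)u(\gamma)$ is a smooth primitive. Using smooth primitives, the symplectic form on $H^1(\Gamma,\mk g)$ is $\bOm(v,u)=\int_S\ip{\dd V\wedge\dd U}$. As in \cite{BL}, the Hamiltonian vector $X_F$ of a conjugation invariant $C^1$ function is defined by $\dd F(v)=\bOm(v,X_F)$, and $\{F,F'\}=\dd F(X_{F'})$.

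\subsection{Representations which are Anosov along $\Lambda$}
Fix a maximal compact subgroup $\KK$, and $\KK$-invariant norms on $\mk g$, on $T\FF$, and on the bundles of jets of functions on powers of $\FF$. By translation, each point of $\G/\KK$ defines such norms. Choose a smooth $\rho$-equivariant map $s_\rho:\hh\to\G/\KK$, depending smoothly on $\rho$ locally. We write $\|\cdot\|_q$ for the norms defined by $s_\rho(q)$, and for their duals. They are $\Gamma$-equivariant, and norms at points a bounded distance apart are uniformly equivalent.

We call the elements of $\Lambda$ \emph{leaves}. Let $\mathsf U\Lambda$ be the space of leaves parametrized by arclength. The quotient $\mathsf U\Lambda/\Gamma$ is compact.

\begin{definition}
A representation $\rho$ is \emph{Anosov along $\Lambda$} if there is an equivariant map $\xi:\partial\Lambda\to\FF$ such that $g\mapsto(\xi(g^-),\xi(g^+))$ is a continuous map from $\Lambda$ to transverse pairs, and there are $C,a>0$ such that, for all $g\in\mathsf U\Lambda$ and $s\leq t$,
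\begin{equation}\label{eq:anosov}
\|\cdot\|_{g(s)}\leq Ce^{-a(t-s)}\|\cdot\|_{g(t)}\quad\text{on }T_{\xi(g^+)}\FF\ .
\end{equation}
\end{definition}

We recall the standard stability argument; compare \cite{L06,Wa}.

\begin{lemma}[{\sc Stability}]
This condition is open, with locally uniform constants. The map $g\mapsto\xi_\rho(g^+)$ depends smoothly on $\rho$, for the topology of locally uniform convergence.
\end{lemma}

\begin{proof}
Identify, smoothly in $\rho$, the flat $\FF$-bundles over $\mathsf U\Lambda/\Gamma$. Pulling back by the time $T$ of the flow is a map on the Banach manifold of continuous sections, smooth in the section and in $\rho$. For $T$ large, \eqref{eq:anosov} makes it a fibrewise contraction near the given section. The implicit function theorem gives a unique nearby fixed section $\sigma_\rho$, smooth in $\rho$. By uniqueness it is flow invariant, hence an equivariant map $\Lambda\to\FF$. If $g^+=h^+$, the distance from $\sigma_\rho(g)$ to $\sigma_\rho(h)$ measured at $g(t)$ tends to $0$ as $t\to\infty$, by uniform continuity. Contraction then forces $\sigma_\rho(g)=\sigma_\rho(h)$, which defines $\xi_\rho$. Transversality persists by compactness.
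\end{proof}

From now on, constants are uniform for $\rho$ in a small neighbourhood of a given representation. The Lie algebra acts on distributions on $\FF$ by $(A\cdot\delta)(\psi)=\partial_\tau|_0\,\delta(\psi\circ e^{\tau A})$. Let $\delta_\eta$ be the Dirac mass at $\eta$.

\begin{lemma}[{\sc Contraction}]\label{lem:contract}
For $r\geq1$, $g\in\mathsf U\Lambda$, $t_0\leq t_1\leq\dots\leq t_r$ and $A_l\in\mk g$, we have
\[
\|A_1\cdots A_r\cdot\delta_{\xi(g^+)}\|_{g(t_0)}\leq C_r\,e^{-a(t_r-t_0)}\prod_{l=1}^r\|A_l\|_{g(t_l)}\ .
\]
\end{lemma}

\begin{proof}
Let $\mathcal D^r$ be the space of distributions of order at most $r$ which are supported at $\xi(g^+)$ and vanish on constants. The chart $Y\mapsto e^Y\xi(g^+)$, for $Y\in\mk n_{\xi(g^-)}$, identifies $\mathcal D^r$ with $\bigoplus_{j=1}^r\operatorname{Sym}^jT_{\xi(g^+)}\FF$. This identification is continuous and equivariant in $g$. By compactness it is uniformly bi-Lipschitz for the norms at $g(t)$. Hence \eqref{eq:anosov} holds on $\mathcal D^r$, with another $C$.

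Next, $A$ sends $\delta_{\xi(g^+)}$ to $\mathcal D^1$ and $\mathcal D^j$ to $\mathcal D^{j+1}$. For the norms at any point $q$, it does so with norm at most $C\|A\|_q$. We now apply $A_r$ at $g(t_r)$, move to $g(t_{r-1})$, apply $A_{r-1}$, and continue down to $g(t_0)$.
\end{proof}

\part{Brackets in the hyperbolic plane}

This part is algebraic. We define observables and their bracket, then compute iterated brackets by drawing them in $\hh$.

\section{Observables and their bracket}

\subsection{Observables}
\begin{definition}[{\sc Observables}]
Let $X\subset\bh$ be finite. An \emph{observable} on $X$ is a smooth function $f$, defined on an open subset of $\G^X$ invariant under $\G\times\PP^X$, such that for some weights $\varphi_x$
\[
f\big((c\,k_xb_x)_x\big)=f\big((k_x)_x\big)+\sum_x\varphi_x(b_x)\qquad(c\in\G,\ b_x\in\PP)\ .
\]
It is a \emph{correlation observable} if all $\varphi_x$ vanish, that is, if it is a function of the flags $\eta_x=k_x\PP$.
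\end{definition}

We may always enlarge $X$, and we assume that it has at least two points. Let $D_x^A$ be the derivation which moves $k_x$ to $e^{\tau A}k_x$. The \emph{momenta} of $f$ are defined by $\ip{m_x(f),A}=D_x^Af$. They depend only on the flags, equivariantly, and
\begin{equation}\label{eq:momenta}
\sum_xm_x(f)=0\ ,\qquad m_x(f)\in\Ad(k_x)H_{\varphi_x}+\mk n_{\eta_x}\subset\mk p_{\eta_x}\ .
\end{equation}

A geodesic $g$ and a weight $\varphi$ define the \emph{length observable} on $\{g^-,g^+\}$,
\[
\ell^\varphi_g(c\,w_0b_-,\,c\,b_+)=\varphi(b_+)+\varphi'(b_-)\ ,
\]
where $\varphi'$ is the weight with $\varphi'(w_0^{-1}lw_0)=-\varphi(l)$ for $l\in\PP\cap w_0\PP w_0^{-1}$. By \eqref{eq:momenta}, its momenta at $g^\pm$ are $\pm H_\varphi(g)$, where $H_\varphi(g)=H_\varphi(\eta_{g^-},\eta_{g^+})$.

\subsection{The bracket}
Order the cut circle counterclockwise, with $\sgn(0)=0$, and put $M_f(x)=\frac12\sum_y\sgn(x-y)m_y(f)$. This step function jumps by $m_y(f)$ at $y$, where it takes the mean value. Up to an additive constant it does not depend on the cut. Formula \eqref{eq:bracket} reads
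\begin{equation}\label{eq:step}
\br f{f'}=\sum_x\ip{m_x(f),M_{f'}(x)}\ .
\end{equation}
In words, $\br f{f'}$ is the derivative of $f$ when each $k_x$ is moved by $M_{f'}(x)$. By \eqref{eq:momenta} it is independent of the cut, and it is always a correlation observable.

\begin{proposition}[{\sc Jacobi identity}]\label{pro:jacobi}
The bracket \eqref{eq:bracket} is antisymmetric and satisfies the Jacobi identity.
\end{proposition}

\begin{proof}
Write $s_{xy}=\sgn(x-y)$, so that $\br f{f'}=\frac12\sum s_{xy}D_x^{e_a}f\,D_y^{e^a}f'$ is antisymmetric. The antisymmetric part of $D_x^AD_y^{A'}$ is $-\frac12\delta_{xy}D_x^{[A,A']}$. In the cyclic sum of $\br f{\br{f'}{f''}}$, the symmetric parts cancel in pairs. What remains is
\[
\frac14\sum_{x,y,z}(s_{xy}s_{yz}+s_{yz}s_{zx}+s_{zx}s_{xy})\,\ip{[m_x(f),m_y(f')],m_z(f'')}\ .
\]
The coefficient in parentheses is $-1$, except that it is $0$ when $x=y=z$. In that case the pairing vanishes too, because $[m_x(f),m_x(f')]\in\mk n_{\eta_x}$ by \eqref{eq:momenta}. So we may replace every coefficient by $-1$, and the sum vanishes since $\sum_xm_x(f)=0$.
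\end{proof}

\begin{lemma}[{\sc Unlinked observables}]\label{lem:unlinked}
Let $f$ be a correlation observable on $X$ and $f'$ an observable on $X'$. If $X$ lies in a closed arc whose interior avoids $X'$, then $\br f{f'}=0$.
\end{lemma}

\begin{proof}
Normalize $M_{f'}$ to vanish on the open arc. Then $M_{f'}(x)\in\mk p_{\eta_x}$ and $m_x(f)\in\mk n_{\eta_x}$ for all $x\in X$.
\end{proof}

\subsection{Ghost polygons}\label{sec:ghost}
Let $\G=\mathsf{SL}(V)$ with the trace form. Let $f=\tr(\mathrm p_n\cdots\mathrm p_1)$, where the projector $\mathrm p_i$ has its image in the flag at $g_i^+$ and its kernel in the flag at $g_i^-$. Write $f=\tr(\mathrm p_i\mathrm P_i)$, where $\mathrm P_i=\mathrm p_{i-1}\cdots\mathrm p_{i+1}$ cyclically. Moving the image by $A$ changes $\mathrm p_i$ by $(1-\mathrm p_i)A\mathrm p_i$, and moving the kernel changes it by $-\mathrm p_iA(1-\mathrm p_i)$. Put $\partial g=\delta_{g^+}-\delta_{g^-}$, and let $\zeta_i$ go from $g_{i+1}^-$ to $g_i^+$. Since $\mathrm P_{i+1}\mathrm p_{i+1}=\mathrm p_i\mathrm P_i$, we get
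\[
\sum_xm_x(f)\,\delta_x=\sum_i\big(\mathrm p_i\mathrm P_i\ \partial\zeta_i-\mathrm p_i\mathrm P_i\mathrm p_i\ \partial g_i\big)\ .
\]
These are the ghost and visible edges of \cite{BL}, with their opposite endomorphisms. Formula \eqref{eq:bracket} pairs $A\,\partial g$ with $A'\,\partial h$ to give $\epsilon(h,g)\tr(AA')$, where $\epsilon$ is the intersection number of \cite{BL}. Hence \eqref{eq:bracket} is the evaluation of the ghost bracket.

In particular, the failure of the Jacobi identity for the formal ghost bracket disappears upon evaluation, for projectors of any rank. For rank one this is proved in \cite{BL} using the swapping algebra, and Ashley--Tee \cite{AT} determined the relations involved.

\section{Stars and diagrams}

The goal of this section is Proposition \ref{pro:trees}, which localizes an iterated bracket at finitely many points of $\hh$.

\subsection{Insertions}
The \emph{star} $\Sigma(p,X)$ is the union of the rays $r_x$ going from the \emph{centre} $p\in\hh$ to the points $x\in X$. Let $f$ be an observable on $X$. Given distinct marked points $q_1,\dots,q_r$ of the star, other than $p$, and $A_l\in\mk g$, we define
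\[
f[q_1,A_1;\dots;q_r,A_r]=\partial_{\tau_1}\cdots\partial_{\tau_r}\big|_0\ f\Big(\big(\textstyle\prod_{q_l\in r_x}e^{\tau_lA_l}\cdot k_x\big)_x\Big)\ .
\]
Each product is ordered from left to right as one moves away from $p$. For instance $f[q,A]=\ip{m_x(f),A}$ for $q\in r_x$. For $r\geq1$ this expression depends only on the flags.

We extend $M_f$ to $\hh$ as follows. On each sector of the complement of the star, it takes its value on the corresponding open arc. On the star, it takes the mean of its values on the adjacent sectors. Thus $M_f$ jumps by $m_x(f)$ when one crosses $r_x$ from right to left.

Now let $f_1,\dots,f_n$ be observables with stars $\Sigma_1,\dots,\Sigma_n$. We assume \emph{general position}: distinct stars meet only at transverse double points which are not centres, called \emph{crossings}. This can be achieved by arbitrarily small moves of the centres, since each new centre only has to avoid finitely many geodesics.

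For a set $D$ of crossings, define $W_D$ as follows. At each $q\in D$, insert $e_a$ in one of the two observables concerned and $e^a$ in the other; multiply the $n$ resulting functions; and sum over one index $a$ for each $q$. The points of $D$ cut the rays into oriented \emph{segments} $\sigma$, with ends $\sigma^\pm$. We write $W_D[\sigma,A]$ for the result of a further insertion of $A$ at any point of $\sigma$.

\begin{lemma}[{\sc Gauge lemma}]\label{lem:gauge}
Let $M$ assign an element of $\mk g$ to each centre, each point of $D$ and each point at infinity of the stars. The derivative of $W_D$, when each $k_x$ is moved by $M(x)$, is
\[
\sum_\sigma W_D[\sigma,M(\sigma^+)-M(\sigma^-)]\ .
\]
\end{lemma}

\begin{proof}
Put $\kappa=e^{\tau M}$ and evaluate $W_D$ at $(\kappa(x)k_x)_x$. The tensor $\sum e_a\otimes e^a$ is invariant, so we may apply $\Ad\kappa(q)$ to both insertions at each $q\in D$. We may also multiply all arguments of $f_i$ by $\kappa(p_i)^{-1}$, where $p_i$ is its centre. The argument carried by a ray with successive marked points $q_1,\dots,q_r$ becomes
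\[
\big(\kappa(p_i)^{-1}\kappa(q_1)\big)e^{\tau_1A_1}\big(\kappa(q_1)^{-1}\kappa(q_2)\big)\cdots e^{\tau_rA_r}\big(\kappa(q_r)^{-1}\kappa(x)\big)k_x\ .
\]
It remains to differentiate at $\tau=0$.
\end{proof}

Let $\sigma$ be the unbounded segment of $\Sigma_i$ ending at $x$. If $f_i$ is a correlation observable, or if $\Sigma_i$ meets $D$, then
\begin{equation}\label{eq:last}
W_D[\sigma,A]=0\quad\text{for all }A\in\mk p_{\eta_x}\ .
\end{equation}
Indeed, this insertion multiplies $k_x$ on the right by an element of $\PP$.

\subsection{Iterated brackets}
A \emph{tree} is a set $D=\{q_2,\dots,q_n\}$, where $q_j$ is a crossing of $\Sigma_j$ with some $\Sigma_{\pi(j)}$, $\pi(j)<j$. Put $\Phi_1=f_1$ and $\Phi_j=\br{\Phi_{j-1}}{f_j}$.

\begin{proposition}[{\sc Tree expansion}]\label{pro:trees}
Let each $f_i$ be a correlation or a length observable, and let $n\geq2$. Then $\Phi_n=\sum_D\pm W_D$, where $D$ runs over the trees. The only exception is when $n=2$ and $f_1,f_2$ are length observables with a common endpoint; the equality then holds up to a constant.
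\end{proposition}

\begin{proof}
We argue by induction, starting from $\Phi_1=W_\emptyset$. Let $D$ be a tree for the first $n-1$ stars. By \eqref{eq:step}, $\br{W_D}{f_n}$ is given by Lemma \ref{lem:gauge} with $M=M_{f_n}$. The difference $M(\sigma^+)-M(\sigma^-)$ has one term $\pm m_y(f_n)$ for each crossing $q$ of $\sigma$ with a ray $r_y$ of $\Sigma_n$. Since $m_y(f_n)=\sum_af_n[q,e^a]\,e_a$, this term contributes $\pm W_{D\cup\{q\}}$.

If $\sigma$ ends at a point at infinity $x$ of $\Sigma_n$, there is a further term $\pm\frac12m_x(f_n)$. By \eqref{eq:last} it contributes nothing, unless $n=2$ and $f_1$ is a length observable. It then contributes $\pm\frac12\ip{m_x(f_1),m_x(f_2)}$. By \eqref{eq:momenta} this is a constant, which is zero if $f_2$ is a correlation observable. Constants disappear in the next bracket.
\end{proof}

\part{Brackets on the surface}

In this part $\rho$ is Anosov along $\Lambda$. Observables are supported in $\partial\Lambda$, and are assumed to be defined at the flags $\xi_\rho(x)$, where we evaluate them. The group $\Gamma$ acts on observables by relabelling, so that $\T_{\gamma f}=\T_f$ and $m_{\gamma x}(\gamma f)=\Ad\rho(\gamma)m_x(f)$. We first define currents and compute variations, then prove convergence, and finally identify the Hamiltonian vectors.

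\section{Currents and variations}

\subsection{Currents}
\begin{definition}[{\sc Tame currents}]\label{def:tame}
An \emph{$n$-tame current} at $\rho_0$ is one of the following.
\begin{enumerate}
\item A \emph{geodesic current}: a $\Gamma$-invariant Radon measure $\mu$ on $Z=\Lambda\times E$, where $E$ is a finite set of weights. For $z=(g,\varphi)$ we put $f_z=\ell_g^\varphi$, $X_z=\{g^-,g^+\}$ and $N(z)=1$, and we let $\lambda_z$ be arclength on $g$.
\item A \emph{correlation current}: a $\sigma$-finite measure space $(Z,\mu)$ with a measure preserving action of $\Gamma$, together with points $p_z\in\hh$ and correlation observables $f_z$ on sets $X_z$, measurable and equivariant in $z$. We require a constant $R$ and a function $N\in L^1(Z/\Gamma)$ such that
\begin{itemize}
\item $X_z$ has at most $R$ points, each of which is the end of a leaf passing within distance $R$ of $p_z$;
\item for all $\rho$ in a neighbourhood of $\rho_0$ independent of $z$, the $n$-jet of $f_z$ at the flags $\xi_\rho(x)$ has norm at most $N(z)$ for $\|\cdot\|_{p_z}$.
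\end{itemize}
We let $\lambda_z$ be the Dirac mass at $p_z$.
\end{enumerate}
\end{definition}

Signed measures are included, by changing the sign of $\varphi$ or of $f_z$. The orbit of one correlation observable, with $Z=\Gamma$, is tame of all orders. By compactness, so are the $\Gamma$-compact cyclic currents of \cite{BL}, and the currents of finite mass on crossing pairs of geodesics, with $p_z$ the crossing point.

In both cases, let $\hat Z$ be the set of pairs $\hat z=(z,p)$ with $p$ in the support of $\lambda_z$, equipped with $\dd\hat\mu=\dd\lambda_z\,\dd\mu$. Then $N$ is integrable on $\hat Z/\Gamma$. For a geodesic current, $\hat Z=\mathsf U\Lambda\times E$ and $\hat\mu$ is flow invariant.

In a product $Z_1\times\dots\times Z_n$ with $n\geq2$, we discard the tuples of length observables carried by a single unoriented geodesic, since all their brackets vanish. On the rest, $\Gamma$ acts freely with a measurable fundamental domain. This gives a meaning to the integral of Theorem \ref{theo:A}.

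For a correlation current we set $\T_\mu=\int_{Z/\Gamma}\T_{f_z}\,\dd\mu$. For a geodesic current, define $\beta_\varphi(c\KK,k)=\varphi(b)$ when $c^{-1}k\in\KK b$ and $b\in\PP$, and set
\[
\T_\mu(\rho)=\Ell_\mu(\rho)=\int_{\hat Z/\Gamma}\Big(\beta_\varphi\big(s_\rho(g(0)),k\big)-\beta_\varphi\big(s_\rho(g(1)),k\big)\Big)\dd\hat\mu\ ,\qquad k\PP=\xi_\rho(g^+)\ .
\]
This smooth function does not depend on $k$, nor, by flow invariance, on $s_\rho$. For the closed geodesic of $\gamma$ it equals $\varphi(k^{-1}\rho(\gamma)k)$, which is the usual length.

\subsection{Variations}
\begin{lemma}[{\sc Variation of flags and lengths}]\label{lem:var}
Let $U$ be any primitive of a tangent vector $u$ at $\rho$.
\begin{enumerate}
\item We have $\dot\xi(x)=\lim U(q)\cdot\xi(x)$, when $q$ tends to $x$ at bounded distance from a leaf ending at $x$.
\item We have $\dd\Ell_\mu(u)=\int_{\hat Z/\Gamma}\ip{H_\varphi(g),U(g(1))-U(g(0))}\,\dd\hat\mu$.
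\end{enumerate}
\end{lemma}

\begin{proof}
The vector $\dot\xi(x)-U(q)\cdot\xi(x)$ of $T_{\xi(x)}\FF$ is equivariant in $(q,x)$. By cocompactness its norm at $q$ is bounded. By \eqref{eq:anosov}, its norm at a fixed point tends to $0$.

For the second item, lift $\xi_{\rho_\tau}(g^+)$ to a path $k_\tau$ in $\G$, and put
\[
e(q,g)=\partial_\tau\big|_0\,\beta_\varphi(s_{\rho_\tau}(q),k_\tau)-\ip{H_\varphi(g),\dot kk^{-1}-U(q)}\ .
\]
Replacing $k_\tau$ by $k_\tau b_\tau$ adds $\partial_\tau\varphi(b_\tau)$ to both terms, so $e$ does not depend on the lift. Using the lift $\rho_\tau(\gamma)k_\tau$ for $\gamma g$, we see that $e$ is $\Gamma$-invariant. It is therefore bounded for $q\in g$. The derivative of the integrand of $\Ell_\mu$ is
\[
e(g(0),g)-e(g(1),g)+\ip{H_\varphi(g),U(g(1))-U(g(0))}\ ,
\]
and the first two terms cancel after integration.
\end{proof}

\section{Convergence}

We now prove the domination statement of Theorem \ref{theo:A}. Fix $n\geq1$ and an $n$-tame current. For $\hat z=(z,p)$, define the \emph{control function}
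\[
\theta_{\hat z}(q)=\exp\Big(-\frac an\,d(p,q)-2\,d\big(q,\Sigma(p,X_z)\big)\Big)\ .
\]
Its integrals over $\hh$ and over any geodesic ray are uniformly bounded, and its logarithm is uniformly Lipschitz. Hence $\sum_\gamma\theta_{\hat z}(\gamma q)$ is uniformly bounded. Unfolding $\hat Z$ over $\hat Z/\Gamma$, we obtain
\begin{equation}\label{eq:control}
\sup_{q\in\hh}\int_{\hat Z}N(z)\,\theta_{\hat z}(q)\ \dd\hat\mu(\hat z)<\infty\ .
\end{equation}

\begin{lemma}[{\sc Decay}]\label{lem:decay}
Draw $f_z$ as a star whose centre $p'$ is within distance $1$ of the support of $\lambda_z$. Then, for $1\leq r\leq n$,
\[
\big|f_z[q_1,A_1;\dots;q_r,A_r]\big|\leq C\,N(z)\int\prod_{l=1}^r\theta_{(z,p)}(q_l)\,\|A_l\|_{q_l}\ \dd\lambda_z(p)\ .
\]
\end{lemma}

\begin{proof}
The points $q_l$ lie within distance $1$ of $\Sigma(p,X_z)$, so only the first term of the exponent of $\theta$ matters.

Consider first a correlation current. The left side is obtained by applying to $f_z$ a tensor product of point distributions, one for each ray. Each ray stays within distance $R+1$ of a leaf with the same end, and projects monotonically to it. By Lemma \ref{lem:contract}, the left side is at most
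\[
CN(z)\,e^{-a\max_ld(p_z,q_l)}\prod_l\|A_l\|_{q_l}\ ,
\]
which suffices.

Now let $f_z=\ell_g^\varphi$. By left invariance we transfer all insertions from the first argument to the second. They change sign, and all the insertions then appear in the order in which the broken line from $g^-$ to $g^+$ meets the marked points. Number the points in that order. After differentiating in $\tau_1$, we are applying $\pm A_2\cdots A_r\cdot\delta_{\xi(g^+)}$ to the function $\eta\mapsto\ip{A_1,H_\varphi(\xi(g^-),\eta)}$. By compactness of $\mathsf U\Lambda/\Gamma$, the $n$-jet of this function at $\xi(g^+)$ has norm at most $C\|A_1\|_{q_1}$ at $q_1$. Lemma \ref{lem:contract} gives the bound $Ce^{-a\Delta}\prod_l\|A_l\|_{q_l}$, where $\Delta$ is the diameter of $\{q_1,\dots,q_r\}$. To conclude, restrict the integral to the points $p\in g$ within distance $2$ of $q_1$.
\end{proof}

\begin{proposition}[{\sc Domination}]\label{pro:dom}
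In the setting of Theorem \ref{theo:A}, let $\Phi=w(f_{z_1},\dots,f_{z_n})$. Near $\rho$, the quantity $|\T_\Phi|+\|\dd\T_\Phi\|$ is bounded almost everywhere by an integrable function on $(Z_1\times\dots\times Z_n)/\Gamma$. The same holds for $n=1$ and a correlation current.
\end{proposition}

\begin{proof}
By Proposition \ref{pro:jacobi}, $w$ is an integral combination of left nested brackets of the permuted variables. So we may assume $\Phi=\Phi_n$.

\smallskip\noindent{\sc Step 1: the exceptional pairs are negligible.} For two geodesic currents, consider the pairs $(g,h)$ with exactly one common endpoint. Integrate, over these pairs modulo $\Gamma$, the length of the set of points of $g$ within distance $1$ of $h$. The result is at most
\[
\hat\mu_1(\hat Z_1/\Gamma)\cdot\sup_p\ \mu_2\{h\mid d(p,h)\leq1\}<\infty\ .
\]
The integrand is infinite, so these pairs have measure zero.

\smallskip\noindent{\sc Step 2: the bound for one tree.} Choose stars in general position, with centres as in Lemma \ref{lem:decay}. By Proposition \ref{pro:trees} and Step 1, it is enough to bound $W_D$ and its differential, for a bounded number of trees $D$. The tensor $\sum e_a\otimes e^a$ has the same norm at all points. Moreover, since $\log\theta$ is Lipschitz,
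\[
\theta_{\hat z}(q)\,\theta_{\hat z'}(q)\leq C\,J(\hat z,\hat z')\ ,\qquad\text{where }J(\hat z,\hat z')=\int_\hh\theta_{\hat z}\,\theta_{\hat z'}\ .
\]
Lemma \ref{lem:decay} therefore bounds $|W_D|$ by
\begin{equation}\label{eq:tree}
C\prod_{i=1}^nN_i(z_i)\int\prod_{j=2}^nJ(\hat z_j,\hat z_{\pi(j)})\ \dd\lambda_{z_1}\cdots\dd\lambda_{z_n}\ .
\end{equation}
For $n=1$ this bound is part of Definition \ref{def:tame}. Observe that \eqref{eq:tree} does not depend on the chosen stars.

Let $u$ be a tangent vector of norm one, and $U$ a smooth primitive with $\|\dd U\|_q\leq C$. Apply Lemma \ref{lem:gauge}, with $M=U$ at the points of $\hh$ and $M(x)\cdot\xi(x)=\dot\xi(x)$ at infinity. By \eqref{eq:last} and Lemma \ref{lem:var},
\begin{equation}\label{eq:dW}
\dd\T_{W_D}(u)=\sum_\sigma\int_\sigma W_D[\sigma,\dd U]\ .
\end{equation}
Each star now carries at most $n$ insertions. The new one contributes one more factor $\theta$, whose integral along the rays is bounded. Thus \eqref{eq:tree} also bounds the differential.

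\smallskip\noindent{\sc Step 3: integration.} By \eqref{eq:control} and Fubini's theorem, $\int_{\hat Z_j}N_j\,J(\hat z_j,\hat z')\,\dd\hat\mu_j$ is bounded independently of $\hat z'$. Since $\pi(j)<j$, we may integrate \eqref{eq:tree} successively over $\hat Z_n,\dots,\hat Z_2$. We are left with $C\int_{\hat Z_1/\Gamma}N_1\,\dd\hat\mu_1$, which is finite.
\end{proof}

In particular, all these integrals are $C^1$ functions of $\rho$, and may be differentiated under the integral sign.

\section{Hamiltonians and brackets}\label{sec:ham}

We find the Hamiltonian vector of $\T_\mu$ by averaging step functions, and deduce Theorem \ref{theo:A}.

\subsection{The Hamiltonian vector}
Let $\mu$ be a $1$-tame current. Let $M_z$ be the extension of $M_{f_z}$ to $\hh$ given by the star centred at $p_z$, or by $g$ itself when $z=(g,\varphi)$. Lemma \ref{lem:decay} with $r=1$ bounds the jumps of $M_z$. Together with \eqref{eq:control}, it gives
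\begin{equation}\label{eq:jumps}
\int_Z\|M_z(q)-M_z(q')\|_q\ \dd\mu(z)\leq C\qquad\text{whenever }d(q,q')\leq1\ .
\end{equation}
Fix $p_0\in\hh$ and put
\[
U_\mu(q)=\int_Z\big(M_z(q)-M_z(p_0)\big)\,\dd\mu(z)\ ,\qquad u_\mu(\gamma)=U_\mu(\gamma p_0)\ .
\]
By \eqref{eq:jumps} and the invariance of $\mu$, $u_\mu$ is a cocycle with primitive $U_\mu$.

\begin{proposition}[{\sc Hamiltonian}]
The Hamiltonian vector of $\T_\mu$ is the class of $u_\mu$.
\end{proposition}

\begin{proof}
Let $v$ be a cocycle, and let $V$ and $U$ be smooth primitives of $v$ and $u_\mu$. By Stokes' theorem,
\[
\bOm(v,u_\mu)=\int_\hh\chi\,\ip{\dd V\wedge\dd U}=\int_\hh\dd\chi\wedge\ip{\dd V,U}\ .
\]
We may replace $U$ by $U_\mu$ in the last integral, because $\ip{\dd V,U-U_\mu}$ is $\Gamma$-invariant and $\sum_\gamma\gamma^*\dd\chi=0$. We then use Fubini's theorem, which \eqref{eq:jumps} allows, and Stokes' theorem on each sector:
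\[
\bOm(v,u_\mu)=\int_Z\int_\hh\dd\chi\wedge\ip{\dd V,M_z-M_z(p_0)}\ \dd\mu=\int_Z\sum_{x\in X_z}\int_{r_x}\chi\,\ip{m_x(f_z),\dd V}\ \dd\mu\ .
\]
For a correlation current, the last term equals $\int_{Z/\Gamma}\sum_x\int_{r_x}\ip{m_x(f_z),\dd V}\,\dd\mu$. This is $\dd\T_\mu(v)$, by \eqref{eq:dW} with $D=\emptyset$. For a geodesic current, it equals $\int_{\hat Z/\Gamma}\ip{H_\varphi(g),\dd V(\dot g(0))}\,\dd\hat\mu$. This is $\dd\Ell_\mu(v)$, by Lemma \ref{lem:var} and flow invariance.
\end{proof}

\subsection{One bracket}
\begin{proposition}\label{pro:one}
For a correlation observable $f$ and a $1$-tame current $\mu$, we have
\[
\{\T_f,\T_\mu\}=\int_Z\T_{\br f{f_z}}\ \dd\mu(z)\ ,
\]
and the integral converges absolutely. In particular, \eqref{eq:series} holds.
\end{proposition}

\begin{proof}
For each point $x$ of the support of $f$, choose a leaf $g_x$ ending at $x$. By Lemma \ref{lem:var},
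\[
\dd\T_f(u_\mu)=\sum_x\lim_{j\to\infty}\int_Z\ip{m_x(f),M_z(g_x(j))-M_z(p_0)}\ \dd\mu\ .
\]
The element $m_x(f)$ of $\mk n_{\xi(x)}$ is a cotangent vector at $\xi(x)$, so \eqref{eq:anosov} gives $\|m_x(f)\|_{g_x(j)}\leq Ce^{-aj}$. By \eqref{eq:jumps}, the differences of consecutive integrands have summable $L^1$ norms. We may thus take the limit inside the integral.

For $j$ large, $M_z(g_x(j))-M_z(x)$ is a multiple of $m_x(f_z)\in\mk p_{\xi(x)}$, hence is orthogonal to $m_x(f)$. The limit is therefore $\ip{m_x(f),M_z(x)-M_z(p_0)}$. Summing over $x$ gives \eqref{eq:step}.
\end{proof}

\begin{proposition}\label{pro:two}
Theorem \ref{theo:A} holds for $n=2$ and two geodesic currents.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:var} applied to $U_{\mu_2}$,
\[
\{\Ell_{\mu_1},\Ell_{\mu_2}\}=\int_{\hat Z_1/\Gamma}\int_{Z_2}\ip{H_\varphi(g),M_z(g(1))-M_z(g(0))}\ \dd\mu_2(z)\,\dd\hat\mu_1\ ,
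\]
which converges absolutely by \eqref{eq:jumps}. The integrand vanishes unless $g$ crosses the geodesic of $z$. For a crossing pair, its integral over the parametrizations of $g$ is
\[
\ip{H_\varphi(g),M_z(g^+)-M_z(g^-)}=\br{\ell^\varphi_g}{f_z}\ .
\]
For the other pairs this bracket vanishes, except on the null set found in Step 1 of Proposition \ref{pro:dom}.
\end{proof}

\subsection{Proof of Theorem \ref{theo:A}}
Domination is Proposition \ref{pro:dom}. We prove the formula by induction on $n$, writing $w$ as the bracket of $w'$ and $w''$. If both are single variables standing for geodesic currents, we apply Proposition \ref{pro:two}.

Otherwise, by antisymmetry and induction, we may assume that the function given by $w'$ is an average $\int\T_{\Phi'}$ of correlation observables, over a quotient by $\Gamma$. Its differential is $\int\dd\T_{\Phi'}$. If $w''$ is a single variable, we apply Proposition \ref{pro:one} to each $\Phi'$ and integrate. If not, $w''$ gives a similar average $\int\T_{\Phi''}$. The Poisson bracket at $\rho$ is a bilinear form in the differentials, so Proposition \ref{pro:one}, applied to the orbit of $\Phi''$, yields
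\[
\Big\{\int\T_{\Phi'},\int\T_{\Phi''}\Big\}=\iint\{\T_{\Phi'},\T_{\Phi''}\}=\iint\sum_{\gamma\in\Gamma}\T_{\br{\Phi'}{\gamma\Phi''}}\ .
\]
In both cases, Proposition \ref{pro:dom} and Fubini's theorem identify the result with the integral over $(Z_1\times\dots\times Z_n)/\Gamma$. \qed

\rmka The last display does not use tameness. It only requires that both averages have dominated differentials, and the same is true of the bracket of such an average with a length function. By Cauchy's estimates, this holds when the functions being averaged extend holomorphically to a fixed neighbourhood of $\rho$ with an integrable bound. This is the integrability condition of \cite{BL}. Under it, the formula for one bracket holds as an iterated integral.

\part{Applications}

We first derive a formula for second derivatives and use it to prove convexity. We then draw two consequences of the series \eqref{eq:series}.

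\section{Convexity of length functions}

\subsection{The sine formula}
Let $\mu$ be a geodesic current carried by geodesics which do not cross each other, and let $\nu$ be any geodesic current. To lighten notation, we write $g$ for $(g,\varphi)$ in the support of $\mu$, and $h$ for $(h,\psi)$ in the support of $\nu$. When $h$ crosses $g$, put
\[
A_g=M_{\ell_g}(h^+)-M_{\ell_g}(h^-)=\pm H_\varphi(g)\ .
\]
Let $A_g^\pm$ be its components in $\mk n_{\xi(h^\pm)}$, for the Levi decomposition of $\mk g$ defined by $h$. Let $k_\pm$ be lifts of $\xi(h^\pm)$. Define a symmetric kernel by setting, when $h$ meets $g$ no later than $g'$,
\begin{equation}\label{eq:kernel}
K_h(g,g')=\partial_s\partial_t\big|_0\ \ell_h\big(k_-,e^{sA_g}e^{tA_{g'}}k_+\big)=\ip{H_\psi(h),[A_g^+,A_{g'}^-]}\ .
\end{equation}
For the second equality, note that moving $\xi(h^+)$ by $A_{g'}$ changes $H_\psi(h)$ by $[A_{g'}^-,H_\psi(h)]$. The next statement extends the sine formulas of \cite{Wo} and \cite{BL}.

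\begin{proposition}[{\sc Sine formula}]\label{pro:sine}
For any $\G$ and any $\rho$ which is Anosov along $\Lambda$,
\[
\{\Ell_\mu,\{\Ell_\mu,\Ell_\nu\}\}=\int K_h(g,g')\ \dd\nu(h)\,\dd\mu(g)\,\dd\mu(g')\ .
\]
The integral is over the triples, modulo $\Gamma$, such that $h$ crosses $g$ and $g'$, and it converges absolutely.
\end{proposition}

\begin{proof}
By Theorem \ref{theo:A} we have to compute $\br{\br{\ell_h}{\ell_g}}{\ell_{g'}}$. If $h$ does not cross $g$, the inner bracket is constant. Otherwise it is $\partial_s|_0\,\ell_h(k_-,e^{sA_g}k_+)$, a correlation observable on the ends of $g$ and $h$. If $g'$ does not cross $h$, Lemma \ref{lem:unlinked} shows that the outer bracket vanishes.

If $h$ meets $g'$ no earlier than $g$, normalize $M_{\ell_{g'}}$ to vanish at $h^-$. It then fixes the flags at $g^\pm$ and moves the flag at $h^+$ by $A_{g'}$. If $h$ meets $g'$ first, normalize at $h^+$; then only the flag at $h^-$ moves, by $-A_{g'}$. By left invariance of $\ell_h$, both cases give $K_h(g,g')$.
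\end{proof}

\subsection{Positivity}
Now $\Lambda$ is the set of all geodesics. In the Hitchin case $\PP$ is a Borel subgroup. In the maximal case $\FF$ is the Shilov boundary, and the weights form a line. A weight is \emph{dominant} if it is a nonnegative combination of fundamental weights. In the maximal case, we call it \emph{positive} if it is dominant and nonzero.

\begin{proposition}[{\sc Sign}]\label{pro:sign}
Under the hypotheses of Theorem \ref{theo:B}, let $g_1,\dots,g_m$ be in the support of $\mu$ and cross $h$ in this order, repetitions being allowed. Then the matrix $(K_h(g_i,g_j))$ is positive semidefinite. In the maximal case with positive weights, its entries are positive.
\end{proposition}

\begin{proof}[Proof in the Hitchin case]
Let $e_\alpha,f_\alpha$ be Chevalley generators and $\mathsf U^\pm_{>0}$ Lusztig's positive semigroups \cite{Lu94}. Their elements are products of terms $e^{te_\alpha}$, respectively $e^{tf_\alpha}$, with $t>0$. One has $\mathsf U^+_{>0}\oo^-=\mathsf U^-_{>0}\oo^+$; call this set $\FF_{>0}$. Say that $c\in\G$ is \emph{adapted} to an open arc $I$ with ends $(x,x')$ if $c(\oo^+,\oo^-)=(\xi(x),\xi(x'))$ and $\xi(I)\subset c\FF_{>0}$. Here $\G$ is the full group of real points. We use two known facts.

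First, a Hitchin representation is Anosov with a positive limit map \cite{FG,L06,GW}. Positivity, which is invariant under dihedral permutations, gives the following. Every arc $I$ has an adapted $c$. If $y\in I$ and $\xi(y)=cu\oo^-=cv\oo^+$, with $u\in\mathsf U^+_{>0}$ and $v\in\mathsf U^-_{>0}$, then $cu$ and $cv$ are adapted to the subarcs with ends $(x,y)$ and $(y,x')$ respectively. If $y\notin\bar I$, then $\xi(y)\in c(\mathsf U^+_{>0})^{-1}\oo^-$.

Second, for each fundamental weight there is a representation of $\mk g$ with a basis of weight vectors, one of which is a highest weight vector of that weight, in which all $e_\alpha$ and $f_\alpha$ have nonnegative entries. In the simply laced case this is the canonical basis \cite[Theorem 22.1.7]{Lu93}. The other cases follow by restriction from a simply laced algebra of which $\mk g$ is a folding. Indeed, the generators of $\mk g$ are then sums of generators, and its fundamental weights are restrictions of fundamental weights.

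Let $I_i$ be the arc bounded by $g_i$ which contains $h^+$, its first end being on the left of $h$. These arcs are nested. By the first fact, we can choose adapted elements $c_i$ such that each $y_i=c_i^{-1}c_{i+1}$ is a product, possibly empty, of elements of $\mathsf U^\pm_{>0}$. We can also take $k_-=c_1u^{-1}w_0$ and $k_+=c_mv$, with $u\in\mathsf U^+_{>0}$ and $v\in\mathsf U^-_{>0}$. Finally $A_{g_i}=\Ad(c_i)B_i$, with $B_i$ in the Cartan subspace. By \eqref{eq:kernel}, our matrix is the Hessian at $0$ of
\[
\ell_h\big(k_-,e^{t_1A_{g_1}}\cdots e^{t_mA_{g_m}}k_+\big)=\ell_h\big(w_0,\ u\,e^{t_1B_1}y_1e^{t_2B_2}\cdots y_{m-1}e^{t_mB_m}v\big)\ .
\]
By linearity we may assume that $\psi$ is fundamental. Then $\ell_h(w_0,y)$ is the logarithm of the modulus of the diagonal entry of $y$ at the highest weight vector, as one sees from the Gauss decomposition of $y$. By the second fact, the function above is the logarithm of a sum of exponentials of linear forms in $t$, with nonnegative coefficients. It is convex by H\"older's inequality.
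\end{proof}

\begin{proof}[Proof in the maximal case]
We use the description of $\FF$ by Jordan algebras \cite{FK}. The flags transverse to $\xi(h^+)=\infty$ form a simple Euclidean Jordan algebra, in which we put $\xi(h^-)=0$. Let $(\cdot|\cdot)$ be its trace form, $Q$ its quadratic representation and $\mathcal C$ its open cone. The cone is self-dual, and inversion reverses the order on it. The algebras $\mk n_{\xi(h^+)}$ and $\mk n_{\xi(h^-)}$ consist of the constant vector fields $P$ and of the fields $x\mapsto-Q(x)Y$. For such a pair, the right side of \eqref{eq:kernel} is $c\,(P|Y)$, where $c$ depends linearly on $\psi$. Evaluating on the $\mk{sl}_2$ given by the unit element shows that $c>0$ when $\psi$ is positive.

A maximal representation is Anosov, and its limit map is monotone \cite{BILW,BIW,GLW}: on $\bh\setminus\{h^+\}$, it is strictly monotone for the order defined by $\mathcal C$. So the flags at the ends of $g_i$ are $-a_i$ and $b_i$, where $(a_i)$ and $(b_i)$ are nondecreasing sequences in $\mathcal C$. The element $A_{g_i}$ is a real multiple $\varepsilon_i$ of the dilation field with these two fixed points. In the coordinate $y=(x+a_i)^{-1}-(a_i+b_i)^{-1}$ that field is $\dot y=-y$, which means
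\[
\dot x=(x+a_i)-Q(x+a_i)(a_i+b_i)^{-1}\ .
\]
By Hua's identity, its constant term is $P_i=(a_i^{-1}+b_i^{-1})^{-1}$. Its quadratic term is $-Q(x)Y_i$, with $Y_i=(a_i+b_i)^{-1}$. Therefore
\[
K_h(g_i,g_j)=c\,\varepsilon_i\varepsilon_j\,(P_i|Y_j)\qquad\text{for }i\leq j\ .
\]
The sequence $P_i$ is nondecreasing and $Y_j$ is nonincreasing. So $P_i=\sum_{s\leq i}P'_s$ and $Y_j=\sum_{t\geq j}Y'_t$, with $P'_s,Y'_t\in\bar{\mathcal C}$. It follows that
\[
\sum_{i,j}\tau_i\tau_jK_h(g_i,g_j)=c\sum_{s\leq t}(P'_s|Y'_t)\Big(\sum_{s\leq i\leq t}\varepsilon_i\tau_i\Big)^2\geq0\ .
\]
Finally, reversing $g$ changes the sign of $H_\varphi(g)$, so $A_g$ does not depend on the orientation of $g$. If the weights are positive, the $\varepsilon_i$ are thus nonzero and of the same sign, and all entries are positive.
\end{proof}

\subsection{Proof of Theorem \ref{theo:B}}
Fix $T>0$ and a parametrized $h$. The geodesics which cross $h([0,T])$ have finite $\mu$-measure, and $K_h$ is bounded on pairs of them. Let $I_T(h)$ be the integral of $K_h$ over these pairs. We claim that $I_T(h)\geq0$. If the measure is not zero, normalize it and choose $g_1,\dots,g_m$ independently at random. The expectation of $m^{-2}\sum_{i,j}K_h(g_i,g_j)$ is nonnegative by Proposition \ref{pro:sign}. As $m\to\infty$ it tends to a positive multiple of $I_T(h)$, which proves the claim.

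Let $\Delta$ be the distance between the points where $h$ meets $g$ and $g'$. Integrating over the parametrizations of $h$, we get
\[
0\leq\frac1T\int I_T\ \dd\hat\nu=\int K_h(g,g')\,\max\Big(0,1-\frac\Delta T\Big)\ \dd\nu\,\dd\mu\,\dd\mu\ ,
\]
both integrals being taken modulo $\Gamma$. As $T\to\infty$, the right side tends to $\{\Ell_\mu,\{\Ell_\mu,\Ell_\nu\}\}$, by Proposition \ref{pro:sine} and dominated convergence.

In the maximal case with positive weights, the integrand of Proposition \ref{pro:sine} is positive. Its domain has positive measure exactly when the crossing pairs do, that is, when $i(\mu,\nu)\neq0$. \qed

\section{Polygons and finite covers}

\begin{proof}[Proof of Theorem \ref{theo:C}]
If an ideal polygon or a geodesic avoids the interior of $\Pi_i$, then the vertices of $\Pi_i$ lie in the closure of one of the arcs cut out by its ends. By Lemma \ref{lem:unlinked}, all terms of \eqref{eq:series} vanish, except the term $\gamma=1$ when $i=j$. For the same reason the integrand of Proposition \ref{pro:one} vanishes, which gives the last assertion.
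\end{proof}

Labourie \cite{L18} obtained the swapping bracket as a limit of Goldman brackets along suitable sequences of covers, for Hitchin representations in $\mathsf{PSL}_n(\mathbb R)$. The series \eqref{eq:series} gives a statement of this kind in general.

\begin{corollary}
Let $\Gamma_j$ be finite index subgroups of $\Gamma$, such that each nontrivial element lies in only finitely many of them and each $\rho(\Gamma_j)$ has discrete centralizer. Then the Poisson bracket of $\T_f$ and $\T_{f'}$ for the surface $\hh/\Gamma_j$, evaluated at the restriction of $\rho$, converges to $\T_{\br f{f'}}(\rho)$.
\end{corollary}

\begin{proof}
This bracket is the part of the absolutely convergent series \eqref{eq:series} indexed by $\Gamma_j$.
\end{proof}

\part{Addendum}
\appendix
\section{Integrable values do not give absolute convergence}

We construct a cyclic current $\mu$ which is integrable in the sense of \cite{BL}, and a geodesic current $\nu$, for which the integral of Theorem \ref{theo:A} does not converge absolutely. In that generality, the formula of \cite{BL} should therefore be read as an iterated integral.

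Let $\G=\mathsf{SL}_2(\mathbb R)$ and let $\rho$ be Fuchsian. Choose closed geodesics $\alpha$ and $\alpha'$ with $\{\Ell_\alpha,\Ell_{\alpha'}\}(\rho)\neq0$, and let $\nu$ be the current of $\alpha'$. Fix $x\neq\alpha^\pm$. A suitable cross ratio $c_j$ of the points $\alpha^-,\alpha^+,x,\alpha^jx$ satisfies $\T_{c_j}=\exp(2j\,\Ell_\alpha)$. By Proposition \ref{pro:one}, the function $F_j(h)=\T_{\br{\log c_j}{\ell_h}}(\rho)$ lies in $L^1(\nu)$, and $\|F_j\|_1\geq\epsilon j$ for some $\epsilon>0$. Choose $\gamma_j\in\Gamma$ which moves off itself a finite set carrying three quarters of this norm. Then $\|F_j-\gamma_jF_j\|_1\geq\|F_j\|_1$.

Put $f_j=c_j/\gamma_jc_j$. This is a product of two cross ratios, which are the traces attached to pairs of geodesics $(g_1,g_2)$ and $(g_1',g_2')$. Let $l$ and $l'$ go from $g_1^-$ and $g_1'^-$ to a common auxiliary point. Writing each projector as a vector times a covector, one sees that $f_j$ is the trace attached to the six geodesics $(g_1,g_2,l,g_1',g_2',l')$.

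Let $\mu$ be the cyclic current which gives mass $j^{-2}$ to the orbit of this configuration, for each $j\geq1$. Since $\T_{f_j}$ is identically $1$, also on complex representations, $\mu$ is integrable in the sense of \cite{BL}. However $\T_{\br{f_j}{\ell_h}}(\rho)=(F_j-\gamma_jF_j)(h)$, so that
\[
\int\big|\T_{\br{f}{\ell_h}}(\rho)\big|\ \dd\mu(f)\,\dd\nu(h)\geq\sum_j\frac{\epsilon j}{j^2}=\infty\ .
\]

\end{document}
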